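\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newenvironment{proof}{\par\noindent{\bf Proof.} }{\hfill$\Box$\par\medskip}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathbb X}
\newcommand{\C}{\mathcal C}
\newcommand{\dd}{\mathfrak d}
\newcommand{\rd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{{\bf 1}}

\begin{document}

\begin{center}
{\LARGE\bf On the exact tail of the invariant measure\\[2mm]
of the affine recursion in the critical case}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}
\centerline{\bf\small Abstract}
We consider the recursion $X_{n+1}=A_{n+1}X_n+B_{n+1}$ on $\R_+^d$, where the $(A_n,B_n)$ are i.i.d. and the nonnegative matrices $A_n$ have Lyapunov exponent $0$. We prove that the dilates of its invariant Radon measure converge, without normalization, to a positive multiple of $\nu\otimes{\rm d}r/r$, where $\nu$ is the stationary law of the directions. In the arithmetic case they converge along the corresponding lattice. We need only logarithmic moments of order $2$, and no uniform comparison between the entries of the matrices; the moment condition on $B_1$ is shown to be necessary. We also find the constant, in the tail of $\ln|B_1|$, which separates recurrence from transience. The recurrence, the uniqueness of the invariant measure and its exact tail are obtained as well on $\R^d$, for strongly irreducible and proximal invertible matrices.

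\vspace{4mm}
\noindent AMS classification 60J05, 60B20, 37H15.

\section{Introduction}

Let $(a_n,b_n)_{n\ge1}$ be i.i.d. random variables in $]0,+\infty[\times\R$. When $\E(\ln a_1)<0$ and $\ln^+|b_1|$ is integrable, the recursion
\[X_{n+1}=a_{n+1}X_n+b_{n+1}\]
has a stationary law, whose tail is the subject of a large literature; see \cite{BDM}. In the critical case $\E(\ln a_1)=0$, M. Babillot, P. Bougerol and L. Elie \cite{BBE} showed that this law is replaced by an infinite invariant Radon measure $m$, unique up to a constant, whose tail involves a slowly varying function. This function turns out to be asymptotically constant, so that $m$ behaves like ${\rm d}x/|x|$ at infinity \cite{Bur,BBD,BB}. Conditions on the tail of $b_1$ for recurrence and for transience are given in \cite{AI}.

Less is known in dimension $d\ge2$, apart from the case of similarities \cite{Kol}. S. Brofferio, M. Peign\'e and C. Pham \cite{BPP} studied nonnegative matrices whose entries in any one row are uniformly comparable. Under logarithmic moments of order $2+\delta$, they obtained the existence and uniqueness of $m$, and the estimate $m\{ta\le|x|\le tb\}\asymp L(t)$ for some $a<b$ and some slowly varying function $L$. I. Grama, S. Mentemeier and H. Xiao \cite{GMX} recently proved that $L$ is bounded away from $0$ and $+\infty$, assuming exponential moments, non-arithmeticity and uniformly comparable entries. They left open the existence of a limit. In another direction, R. Aoun, S. Brofferio and M. Peign\'e established recurrence for several classes of matrices when $\ln^+|B_1|$ has a moment of order larger than $2$ \cite{ABP1}, and local contractivity for invertible matrices \cite{ABP2}.

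In this paper we prove that the limit exists, under weaker hypotheses than those of \cite{BPP} and \cite{GMX}.

\medskip
We first fix the notation. Let $d\ge2$, let $|x|=\sum_i|x_i|$ on $\R^d$ and let $\|\cdot\|$ be the associated operator norm. The pairs $(A_n,B_n)$, $n\ge1$, consisting of a $d\times d$ matrix and a vector, are i.i.d. with law $\mu$, and $\bar\mu$ is the law of $A_1$. Put $A_{n,k}=A_n\cdots A_k$, with $A_{n,k}={\rm I}$ if $k>n$. The chain started at $x$ is
\[X_n^x=A_{n,1}x+B_{n,1},\qquad B_{n,1}=\sum_{k=1}^nA_{n,k+1}B_k.\]
Its state space $\C$ is $\R_+^d$ for nonnegative matrices and $\R^d$ for invertible ones. We set $\C_*=\C\setminus\{0\}$, $\X=\{x\in\C:|x|=1\}$ and
\[v(A)=\min_{x\in\X}|Ax|,\qquad \mathfrak n(A)=\max\bigl(\|A\|,1/v(A)\bigr).\]
The spectral radius of $A$ is $\rho(A)$, and $\Gamma$ is the semigroup generated by the support of $\bar\mu$.

Let $\mathcal S$ be the semigroup of nonnegative matrices with no zero column. For $0<\delta<1$, let $\mathcal S_\delta$ be the set of $A\in\mathcal S$ such that $A(i,j)\ge\delta A(i,k)$ for all $i,j,k$. Put $\Gamma_+=\Gamma\cap\bigcup_\delta\mathcal S_\delta$, and let $G$ be the closed subgroup of $\R$ generated by the numbers $\ln\rho(M)$, $M\in\Gamma_+$.

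\medskip\noindent
{\bf Hypotheses N.} {\it $\mu$ is a probability on $\mathcal S\times\R_+^d$, $\PP(B_1\ne0)>0$, and}\\
{\bf N1-} $\E[(\ln\mathfrak n(A_1))^2]<+\infty$.\\
{\bf N2-} {\it The Lyapunov exponent $\lim_n\frac1n\E\ln\|A_{n,1}\|$ is $0$.}\\
{\bf N3-} {\it $\PP(A_{p,1}\in\mathcal S_\delta)>0$ for some $p\ge1$ and some $\delta$.}\\
{\bf N4-} $G\ne\{0\}$.

\medskip
Hypothesis {\bf N3} holds as soon as some product has positive entries with positive probability. Under {\bf N}, the chain $A_{n,1}x/|A_{n,1}x|$ has a unique stationary law $\nu$ on $\X$, and
\[\sigma^2:=\lim_{n\to+\infty}\frac1n\E\bigl[(\ln\|A_{n,1}\|)^2\bigr]\]
exists in $]0,+\infty[$; see Section 2. The tail of $B_1$ is measured by
\[\kappa_-=\liminf_{s\to+\infty}s^2\,\PP(\ln^+|B_1|>s),\qquad
\kappa_+=\limsup_{s\to+\infty}s^2\,\PP(\ln^+|B_1|>s).\]
Both numbers vanish under the following condition.

\medskip\noindent
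{\bf Hypothesis B.} $\E[(\ln^+|B_1|)^2]<+\infty$.

\medskip
An invariant Radon measure is a nonzero Radon measure $m$ on $\C$ such that $\int\E\phi(X_1^x)\,m({\rm d}x)=m(\phi)$ for all Borel $\phi\ge0$. Uniqueness is always meant up to a constant factor. The dilates of $m$ are the measures $m_t$ on $\C_*$ defined by $m_t(\phi)=\int\phi(e^{-t}x)\,m({\rm d}x)$. Our main result is the following.

\begin{theo}\label{main}
Assume hypotheses {\bf N}.
\begin{enumerate}
\item[{\rm(a)}] If $\kappa_+<\sigma^2$, then $\liminf_n|X_n^x|<+\infty$ a.s. for every $x$, and there is a unique invariant Radon measure $m$. If $\kappa_->\sigma^2$, then $|X_n^x|\to+\infty$ a.s. for every $x$.
\item[{\rm(b)}] If {\bf B} holds, there is $c\in\,]0,+\infty[$ such that $m\{|x|\le r\}\sim c\ln r$ as $r\to+\infty$. When $G=\R$, for every $\phi\in C_c(\C_*)$,
\begin{equation}\label{limit}
\lim_{t\to+\infty}m_t(\phi)=c\int_\X\int_0^{+\infty}\phi(rx)\,\frac{{\rm d}r}r\,\nu({\rm d}x).
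\end{equation}
When $G=h\Z$ with $h>0$, the sequence $(m_{nh})_n$ converges vaguely to a measure $\eta$ which is invariant under $x\mapsto e^hx$ and satisfies $\eta\{1\le|x|<e^h,\ x/|x|\in\cdot\}=ch\,\nu$.
\item[{\rm(c)}] If {\bf B} fails, every invariant Radon measure satisfies $\sup_{r\ge1}m\{r\le|x|\le2r\}=+\infty$.
\end{enumerate}
\end{theo}

In particular $m$ is always infinite. The constant $c$ is given by (\ref{constant}) below. When {\bf B} holds and $G=\R$, we get, for all $0<a<b$ and every vector $w$ with positive entries,
\[\lim_{r\to+\infty}m\{x: ra\le\langle w,x\rangle\le rb\}=c\,\ln(b/a).\]
This is the limit left open in \cite{GMX}; annuli correspond to $w=(1,\dots,1)$. The hypotheses of \cite[Theorem 1.1]{BPP} imply {\bf N} and {\bf B}: there $\bar\mu(\mathcal S_\delta)=1$, and $\rho(A_1)\ge v(A_1)>1$ with positive probability.

The same method applies to invertible matrices and vectors of arbitrary sign.

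\medskip\noindent
{\bf Hypotheses I.} {\it $\mu$ is a probability on ${\rm GL}_d(\R)\times\R^d$ which satisfies {\bf N1} and {\bf N2}, and $\PP(X_1^x=x)<1$ for every $x$. The semigroup $\Gamma$ preserves no finite union of proper nonzero subspaces and contains a proximal matrix, that is, a matrix with a simple dominant eigenvalue.}

\begin{theo}\label{inv}
Assume hypotheses {\bf I}. Then $0<\sigma^2<+\infty$, and $\liminf_n|X_n^x|<+\infty$ a.s. for every $x$ as soon as $\kappa_+<\sigma^2$. If {\bf B} holds, there is a unique invariant Radon measure $m$ on $\R^d$. It satisfies {\rm(\ref{limit})} with $0<c<+\infty$, where $\nu$ is replaced by a stationary law on the sphere $\X$ which projects onto the unique stationary law on the projective space.
\end{theo}

Under {\bf I}, the existence and uniqueness of $m$ were known when $\bar\mu$ has an exponential moment and $\ln^+|B_1|$ has a moment of order larger than $2$ \cite{ABP2}. We do not decide recurrence when $\kappa_-\le\sigma^2\le\kappa_+$. Our proofs of transience and of the necessity of {\bf B} use positivity, and we make no such claims under {\bf I}.

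We use neither renewal theory nor conditioned limit theorems. Following Y. Benoist and J.-F. Quint \cite{BQ}, we replace $\ln|x|$ by a function $u$ which is harmonic for the linear walk. Then $u(X_n)$ has asymptotically zero drift, and can be studied with test functions, in the spirit of \cite{Lam,DKW}. Testing the invariance of $m$ against $(t-u^+)^+$ shows that the flux of $m$ across the level $t$ has a finite positive limit. Weighted versions of this flux then determine all the cluster points of $(m_t)$.

\section{Random iterations and products of random matrices}

Unless otherwise stated, we assume that {\bf N} or {\bf I} holds. We write $(A,B)$ for a generic pair with law $\mu$, and
\[Y=\ln\mathfrak n(A),\qquad\ell=\ln^+|B|,\qquad P\phi(x)=\E\phi(Ax+B),\qquad\bar P\phi(x)=\E\phi(Ax).\]
The variables $Y_k,\ell_k$ are defined in the same way from $(A_k,B_k)$.

The letter $C$ denotes a constant. The symbols $\eps_0$ and $\eps_1$ denote bounded nonincreasing functions from $\R_+$ to $\R_+$ such that
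\[\int_0^{+\infty}\eps_0(s)\rd s<+\infty,\qquad\int_0^{+\infty}s\,\eps_1(s)\rd s<+\infty.\]
All three may change from line to line. Both classes of functions are stable under the substitutions $s\mapsto(as-b)^+$, $a>0$. We have $\eps_0(s)=o(1/s)$. We also have $(1+s)\eps_1(s)\le\eps_0(s)$, because $s\eps_1(s)\le2\int_{s/2}^\infty\eps_1$. If $R\ge0$ is square integrable, then $\PP(R>s)\le\eps_1(s)$ and $\E[R;R>s]\le\eps_0(s)$.

\subsection{On stochastic dynamical systems}\label{sds}

We call the chain {\it conservative} if some compact set is a.s. visited infinitely often from every starting point. We call it {\it locally contractive} if, for all $x\in\C$ and $K>0$, almost surely $|X_n^x-X_n^y|\,1_{[|X_n^x|\le K]}\to0$ for all $y\in\C$. Two general facts on i.i.d. iterations of continuous maps of $\C$ will be used.
\begin{enumerate}
\item[(i)] A conservative chain has an invariant Radon measure \cite[Theorem 5.1]{Lin}.
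\item[(ii)] If it is also locally contractive, this measure is unique \cite[Theorem 2.13]{PW}.
\end{enumerate}

\subsection{On the projective action}

For $x,y\in\C_*$, put $\dd(x,y)=\min_\pm\bigl|\frac x{|x|}\pm\frac y{|y|}\bigr|$. This is a distance between the lines $\R x$ and $\R y$, and $\dd(x,y)\le2|x-y|/|x|$.

\begin{prop}\label{proj}
The following estimates hold uniformly in $x,y\in\C_*$, $n\ge0$ and $s\ge0$.
\begin{enumerate}
\item For some $\beta>0$, $\ \PP\bigl(\dd(A_{n,1}x,A_{n,1}y)>e^{-\beta n}\bigr)\le Ce^{-\beta n}$.
\item There is a random vector $W\in\X$ such that the law of the line $\R W$ is stationary for the transposed matrices ${}^t\!A$, and $\PP(|\langle W,x\rangle|<e^{-s}|x|)\le\eps_1(s)$.
\item $\PP(|A_{n,1}x|<e^{-s}\|A_{n,1}\|\,|x|)\le\eps_1(s)$.
\item Under {\bf N}, almost surely $W$ has positive entries and $\sup_n\|A_{n,1}\|/v(A_{n,1})<+\infty$.
\end{enumerate}
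\end{prop}

Assertion 3 is a form of the reverse norm control of \cite{ABP1}. Under {\bf I}, assertions 1 and 2 come from the work of A. P\'eneau \cite{Pen}; see the Appendix. Under {\bf N}, we use the classical contraction of the cone, as in \cite{Hen}.

\medskip
\begin{proof}
Assume {\bf N}, and order vectors coordinatewise. If $M\in\mathcal S_\delta$, $z\in\C$ and $y\in\C_*$, then
\begin{equation}\label{doeblin}
Mz\ge\delta\,\frac{|z|}{|y|}\,My.
\end{equation}
Cut $(A_n)$ into consecutive blocks of length $p$, with $p,\delta$ as in {\bf N3}. Call a block good if its product is in $\mathcal S_\delta$. Let $J_n$ be the number of good blocks completed by time $n$, and $T$ the time at which the first one is completed.

Fix $x\in\X$, put $\one=(1,\dots,1)$, and let $a_n\le b_n$ be the best constants such that
\[a_nA_{n,1}\one\le A_{n,1}x\le b_nA_{n,1}\one.\]
Then $a_n$ is nondecreasing and $b_n$ is nonincreasing. If $ay\le x'\le by$, we can apply (\ref{doeblin}) to $x'-ay$ and to $by-x'$, whose norms add up to $(b-a)|y|$. Hence each good block multiplies $b_n-a_n$ by at most $1-\delta$. Applied to the first good block, (\ref{doeblin}) also gives
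\[b_T\le\delta^{-2}a_T,\qquad a_T\ge e^{-Z},\quad\text{where } Z=\ln(d/\delta)+2(Y_1+\dots+Y_T).\]
Thus $\dd(A_{n,1}x,A_{n,1}\one)\le C(1-\delta)^{J_n}$. The mean of the right side decays exponentially, which proves 1.

Let $W^{(n)}={}^t\!A_{n,1}\one/|{}^t\!A_{n,1}\one|$. Since $\langle W^{(n)},x\rangle=|A_{n,1}x|/|A_{n,1}\one|\in[a_n,b_n]$, the vectors $W^{(n)}$ converge a.s. to a vector $W$ with entries at least $e^{-Z}$. It is proportional to ${}^t\!A_1W'$, where $W'$ is built from $A_2,A_3,\dots$; this gives stationarity. As $Y_k$ is independent of $[T\ge k]$,
\[\|Y_1+\dots+Y_T\|_{\mathbb L^2}\le\|Y\|_{\mathbb L^2}\sum_k\PP(T\ge k)^{1/2}<+\infty,\]
and 2 follows. Considering $n<T$ and $n\ge T$ separately, we get $v(A_{n,1})\ge e^{-Z}\|A_{n,1}\|$, hence 4.

Finally we deduce 3 from 2, under either hypothesis. Take $W$ independent of $g=A_{n,1}$, and a basis vector $e_j$ with $|ge_j|=\|g\|$. By 2, there is a constant $s_*$ such that, conditionally on $g$, we have $|{}^t\!gW|\ge|\langle W,ge_j\rangle|\ge e^{-s_*}\|g\|$ with probability at least $1/2$. On that event,
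\[\bigl|\langle{}^t\!gW/|{}^t\!gW|,x\rangle\bigr|\le e^{s_*}|gx|/\|g\|.\]
By stationarity, the probability in 3 is therefore at most $2\PP(|\langle W,x\rangle|<e^{s_*-s}|x|)$.
\end{proof}

By assertion 1, there is a unique $\bar\mu$-stationary law $\nu$ on the compact set of lines meeting $\C_*$, and $\bar P^nf\to\nu(f)$ uniformly for every continuous function $f$ on this set. Under {\bf N} we identify this set with $\X$. The cone
\[\Lambda=\{x\in\C_*:\R x\in{\rm supp}\,\nu\}\]
is stable under $\Gamma$.

Under {\bf I}, let $\Gamma_+$ be the set of proximal elements of $\Gamma$ with positive dominant eigenvalue, and define $G$ as before. For a strongly irreducible and proximal semigroup of ${\rm GL}_d(\R)$, $d\ge2$, the numbers $\ln\rho(M)$ with $M$ proximal generate a dense subgroup of $\R$ (\cite{GU}, see also \cite[Section 2]{GL}). Taking squares, we get $G=\R$.

In both cases, for $M\in\Gamma_+$,
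\begin{equation}\label{Pi}
\rho(M)^{-k}M^k\longrightarrow\Pi_M\ne0\qquad(k\to+\infty).
\end{equation}
Under {\bf N} this follows from the Perron--Frobenius theorem, applied to the positive square block indexed by the nonzero rows of $M$. Moreover $\Pi_M\in\mathcal S$ in this case, because $M\in\mathcal S_\delta$ implies $v(M^k)\ge\delta\|M^k\|$.

\subsection{On a harmonic version of the logarithm of the norm}

For $x\in\C_*$, we set
\[u(x)=\E\ln|\langle W,x\rangle|,\qquad\xi(x)=u(Ax)-u(x),\qquad q(x)=\E[\xi(x)^2].\]
Under {\bf N}, the function $u$ is strictly increasing in each coordinate.

\begin{lemma}\label{harm}
\begin{enumerate}
\item $u(rx)=u(x)+\ln r$ for $r>0$, and $\ln|x|-C\le u(x)\le\ln|x|$. If $s\ge1$ and $|x-y|\le e^{-s}|x|$, then $|u(x)-u(y)|\le\eps_0(s)$.
\item $|\xi(x)|\le Y+C$ and $\E\xi(x)=0$.
\item $q$ is a continuous function of the line $\R x$, and $\sigma^2=\nu(q)>0$.
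\end{enumerate}
\end{lemma}

\begin{proof}
The variable $Z_x=\ln(|x|/|\langle W,x\rangle|)$ is nonnegative and its tail is bounded by $\eps_1$. This gives the bounds on $u$. If $|x-y|\le e^{-s}|x|$, then
\[u(y)-u(x)\le\E\ln(1+e^{Z_x-s})\le e^{-s/2}+\E(Z_x-s/2)^+\le\eps_0(s).\]
Exchanging $x$ and $y$ completes the proof of 1, and the bound on $\xi$ follows.

Take $W$ independent of $A$. By stationarity, $\E u(Ax)=u(x)+\gamma$ with $\gamma=\E\ln|{}^t\!AW|$. By Proposition \ref{proj}.3, the difference $u(A_{n,1}x)-\ln\|A_{n,1}\|$ is bounded in $\mathbb L^2$. Hence $\gamma=0$ by {\bf N2}, and $u(A_{n,1}x)$ is a martingale. The function $q$ is continuous by dominated convergence, so
\begin{equation}\label{qn}
q_n(x):=\E\bigl[(u(A_{n,1}x)-u(x))^2\bigr]=\sum_{k<n}\bar P^kq(x)=n\bigl(\nu(q)+o(1)\bigr)
\end{equation}
uniformly in $x$. Thus $\sigma^2=\nu(q)$.

If $\nu(q)=0$, then $u(gy)=u(y)$ for all $g\in\Gamma$ and $y\in\Lambda$. Given $M\in\Gamma_+$, choose $y\in\Lambda$ with $\Pi_My\ne0$; under {\bf I} this is possible since $\Lambda$ spans $\R^d$. Then $u(M^ky)-k\ln\rho(M)$ is bounded, so $\rho(M)=1$. This contradicts $G\ne\{0\}$.
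\end{proof}

The height of a point is $U(x)=\max(u(x),0)$, with $U(0)=0$. The function $U$ is continuous, and $U-\ln^+|\cdot|$ is bounded. We put
\[\Delta(x)=U(Ax+B)-U(x)\qquad\text{and, under {\bf B},}\qquad D(x)=\E\Delta(x).\]

\begin{lemma}\label{incr}
There is $C_0\ge1$ such that $R=C_0(1+Y+\ell)$ has the following properties.
\begin{enumerate}
\item $|\Delta(x)|\le R$ and $|\xi(x)|\le R$ for all $x$.
\item On $[R\le U(x)]$, we have $|B|\le e^{-U(x)/2}|Ax|$ and $|\Delta(x)-\xi(x)|\le\eps_0(U(x))$.
\item Under {\bf B}, $\ \E|\Delta(x)-\xi(x)|\le\eps_0(U(x))$ and $|D(x)|\le\eps_0(U(x))$.
\end{enumerate}
Furthermore, if $\min q>0$, there are $a,s_0>0$ such that
\begin{equation}\label{ell}
\PP(\xi(x)>3a)>2a\quad\text{for }x\in\C_*,\qquad\PP(\Delta(x)>2a)>a\quad\text{if }U(x)\ge s_0.
\end{equation}
\end{lemma}

\begin{proof}
Let $s=U(x)$ and suppose $s\ge C_1(1+Y+\ell)$, with $C_1$ large. Then $|B|/|Ax|\le e^{\ell+Y-s}\le e^{-s/2}$. By Lemma \ref{harm}, $|u(Ax+B)-u(Ax)|\le\eps_0(s)$ and $u(Ax+B)>0$. So $|\Delta-\xi|\le\eps_0(s)$ and $|\Delta|\le Y+C$. In the opposite case, both $U(x)$ and $U(Ax+B)$ lie in $[0,C(1+Y+\ell)]$. This proves 1 and 2. Assertion 3 follows, since $\E[R;R>s]\le\eps_0(s)$ under {\bf B}.

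If $\min q>0$, each $\xi(x)$ is centered and not a.s. zero. So the first inequality of (\ref{ell}) holds for some $a=a(x)$. By Fatou's lemma it holds near $x$ with the same $a$, and $\X$ is compact. The second inequality then follows from 2.
\end{proof}

The $p$-{\it skeleton} $(X_{np})_n$ is the affine recursion driven by $(A_{p,1},B_{p,1})$. Lemma \ref{incr} and the first two assertions of Lemma \ref{harm} apply to it with the same function $u$, and with $q_p$ in place of $q$. By (\ref{qn}), it satisfies (\ref{ell}) when $p$ is large.

\section{Existence and uniqueness of an invariant Radon measure}

We start with a reduction. We have $\ln^+|B_{p,1}|\le\max_{k\le p}\ell_k+\sum_{k\le p}Y_k+\ln p$. Under {\bf N} we also have $\ln^+|B_{p,1}|\ge\max_{k\le p}\ell_k-\sum_{k\le p}Y_k$. Since $\PP(Y>s)=o(s^{-2})$, the constant $\kappa_+$ of the $p$-skeleton is at most $p\kappa_+$; under {\bf N}, its constant $\kappa_-$ is at least $p\kappa_-$. By (\ref{qn}), passing to a skeleton thus turns the condition $\kappa_+<\sigma^2$ into $\kappa_+<\min q$. Under {\bf N}, it turns $\kappa_->\sigma^2$ into $\kappa_->\max q$.

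If a skeleton is conservative, so is the chain. If a skeleton tends to infinity from every starting point, so does the chain, by the Markov property at times $0,\dots,p-1$.

In the next two proofs, $s=U(x)$ tends to $+\infty$ and all estimates are uniform in the direction of $x$. We write $\xi=\xi(x)$ and $U_1=U(Ax+B)$, and $\alpha\in\,]0,1/4[$ is a small parameter. For large $s$, we have $|\xi|\le2\alpha s$ on $[Y\le\alpha s]$.

\subsection{On the conservativity of the process}

\begin{prop}\label{cons}
If $\kappa_+<\sigma^2$, the chain is conservative.
\end{prop}

\begin{proof}
We may assume $\kappa_+<\min q$. Let $f(y)=(y^+)^\alpha$. For all real $z$,
\[\bigl|f(1+z)-1-\alpha z+\tfrac12\alpha(1-\alpha)z^2\bigr|\le Cz^2\min(1,|z|).\]
Since $\xi$ is centered and dominated by $Y+C\in\mathbb L^2$, we obtain
\begin{equation}\label{taylor}
\E f(s+\xi)-f(s)=-\tfrac12\alpha(1-\alpha)\bigl(q(x)+o(1)\bigr)s^{\alpha-2}.
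\end{equation}
We now bound the mean of $Q=f(U_1)-f(s+\xi)$ from above on three events. Note that $U_1\le\max(s+\xi,\ell)+C$.

$\bullet$ On $[Y\le\alpha s,\ \ell\le(1-2\alpha)s]$, we have $|B|\le e^{-\alpha s}|Ax|$. Hence $Q\le Cs^{\alpha-1}\eps_0(\alpha s)=o(s^{\alpha-2})$.

$\bullet$ On $[Y\le\alpha s,\ \ell>(1-2\alpha)s]$, we have $Q\le f(\ell)-f((1-2\alpha)s)+Cs^{\alpha-1}$. This event contributes at most
\[\int_{(1-2\alpha)s}^{+\infty}\alpha y^{\alpha-1}\PP(\ell>y)\rd y+O(s^{\alpha-3})\le\frac{\alpha(\kappa_++o(1))}{2-\alpha}\bigl((1-2\alpha)s\bigr)^{\alpha-2}.\]

$\bullet$ On $[Y>\alpha s]$, we have $Q\le\ell^\alpha+C$. For any $K\ge1$, this event contributes at most
\[\bigl((Ks)^\alpha+C\bigr)\PP(Y>\alpha s)+\E[\ell^\alpha;\ell>Ks]\le o(s^{\alpha-2})+C(Ks)^{\alpha-2}.\]
As $K$ is arbitrary, the contribution is at most $o(s^{\alpha-2})$.

Together with (\ref{taylor}), this yields
\[\limsup_{s\to+\infty}\frac{\E f(U_1)-f(s)}{\alpha s^{\alpha-2}}\le-\frac{1-\alpha}2\min q+\frac{(1-2\alpha)^{\alpha-2}}{2-\alpha}\,\kappa_+,\]
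which is negative for small $\alpha$. So there is $s_1\ge s_0$ such that $f(U(X_n^x))$, stopped on entering $\{U\le s_1\}$, is a nonnegative supermartingale. If this set is never entered, $U(X_n^x)$ converges to a finite limit. By (\ref{ell}) and the conditional Borel--Cantelli lemma, that event has probability $0$. Thus $\{U\le s_1\}$ is a.s. reached from every point, and hence visited infinitely often.
\end{proof}

\subsection{On the transience of the process}

\begin{prop}\label{trans}
Assume {\bf N} and $\kappa_->\sigma^2$. Then $|X_n^x|\to+\infty$ a.s. for every $x$.
\end{prop}

\begin{proof}
We may assume $\kappa_->\kappa>\max q$ for some finite $\kappa$. The test function must be adapted to the tail of $Y$. The sequence $e^{2k}\PP(Y>\alpha e^k)$ is summable, so it is $o(b_k)$ for some positive summable sequence $(b_k)_{k\ge0}$. Set
\[g(y)=\sum_{k\ge0}\frac{b_k}{\cosh(\alpha(\ln y-k))},\qquad f(y)=\int_1^{\max(y,1)}\frac{g(z)}z\rd z.\]
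Then $f$ is bounded, $\PP(Y>\alpha s)=o(g(s)/s^2)$ and $|yg'(y)|\le\alpha g(y)$. The last inequality implies
\[g(y)\ge g(s)(s/y)^\alpha\quad\text{for }y\ge s,\qquad|f''(y)|\le\frac{1+\alpha}{(1-2\alpha)^{2+\alpha}}\,\frac{g(s)}{s^2}\quad\text{for }y\ge(1-2\alpha)s.\]
Since $u$ is increasing, $U_1\ge\max(s+\xi,\ell-C)$. On $[Y\le\alpha s]$, it follows that
\[f(U_1)\ge f(s+\xi)+\bigl(f(\ell-C)-f((1+2\alpha)s)\bigr)^+.\]
The last term has mean $\int_{(1+2\alpha)s}^\infty\PP(\ell>y+C)\,g(y)\rd y/y$. We expand $f(s+\xi)$ by Taylor's formula. The linear term $f'(s)\E[\xi;Y\le\alpha s]=-f'(s)\E[\xi;Y>\alpha s]$ is $o(g(s)/s^2)$. So is the integral over $[Y>\alpha s]$ of any bounded quantity. Therefore
\[\liminf_{s\to+\infty}\frac{s^2}{g(s)}\bigl(\E f(U_1)-f(s)\bigr)\ge-\frac{(1+\alpha)\max q}{2(1-2\alpha)^{2+\alpha}}+\frac\kappa{(2+\alpha)(1+2\alpha)^{2+\alpha}},\]
which is positive for small $\alpha$.

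Hence $V=f(+\infty)-f(U)$ is positive, tends to $0$ at infinity, and satisfies $PV\le V$ outside any large compact set $K$. The probability of reaching $K$ from $y$ is at most $V(y)/\min_KV$, which tends to $0$ as $|y|\to+\infty$. The sequence $|X_n^x|\ge|B_n|$ is a.s. unbounded. By the strong Markov property, $K$ is a.s. visited finitely often.
\end{proof}

\subsection{On the local contractivity of the process}

The next proof adapts the argument of \cite{BB,BPP}, with Proposition \ref{proj}.4 in place of a uniform bound.

\begin{lemma}\label{loc}
Under {\bf N}, if the chain is conservative, it is locally contractive.
\end{lemma}

\begin{proof}
The variables $Z_k=\sup_{n\ge k}\|A_{n,k+1}\|/v(A_{n,k+1})$ are a.s. finite. For $x\in\X$ we have $|X_n^x|\ge\|A_{n,1}\|/Z_0$, so $\liminf_n\|A_{n,1}\|<+\infty$ a.s. For every $x\in\C$,
\[\frac{|X_n^x|}{\|A_{n,1}\|}\ge\sum_{k=1}^n\frac{\zeta_k}{\|A_{k-1,1}\|},\qquad\text{where }\zeta_k=\frac{|B_k|}{Z_k\|A_k\|}.\]
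Since $|X_n^x-X_n^y|\le\|A_{n,1}\|\,|x-y|$, it suffices to show that this series diverges a.s.

Let $(\mathcal T_k)$ be the natural filtration of $(A_k,B_k)$. The $\zeta_k$ are identically distributed, and $\zeta_k$ is independent of $\mathcal T_{k-1}$. Choose $a>0$ with $\PP(\zeta_1>a)>0$. For $b>0$, put $F_j=\bigcup_{k\ge j}[\zeta_k>a,\ \|A_{k-1,1}\|\le b]$. For $k\ge j$,
\[\PP(F_j\mid\mathcal T_{k-1})\ge\PP(\zeta_1>a)\,1_{[\|A_{k-1,1}\|\le b]}.\]
The left side tends a.s. to $1_{F_j}$. So all the events $F_j$ occur a.s. on $[\liminf_n\|A_{n,1}\|<b]$, and the series diverges there. We conclude by letting $b\to+\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{main} (a)}

The assertion follows from Propositions \ref{cons} and \ref{trans}, Lemma \ref{loc} and subsection \ref{sds}.

Under {\bf I} and {\bf B}, the chain is locally contractive by \cite[Theorem 1]{ABP2}. So Proposition \ref{cons} and subsection \ref{sds} also give the recurrence, existence and uniqueness statements of Theorem \ref{inv}.\hfill$\Box$

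\section{The tail of the invariant measure}

In this section $m$ is an invariant Radon measure. Hypothesis {\bf B} is assumed from Proposition \ref{flux} to the end of subsection \ref{secb}.

\subsection{Preliminary results}

\begin{lemma}\label{unb}
The support of $m$ is unbounded.
\end{lemma}

\begin{proof}
The support is stable under the maps in ${\rm supp}\,\mu$. Suppose it is bounded. Under {\bf N} it contains some $z\ne0$, and $|A_{n,1}z|\le|X_n^z|$. Under {\bf I} it contains two points $x\ne y$, and $A_{n,1}z=X_n^x-X_n^y$ for $z=x-y$. In both cases the martingale $u(A_{n,1}z)$ is bounded above, so it converges a.s. This contradicts (\ref{ell}) for a skeleton.
\end{proof}

For real $t,y,z$, let
\begin{equation}\label{k}
k_t(y,z)=(t-z)^+-(t-y)^++(z-y)1_{[y\le t]}=
\begin{cases}(z-t)^+&\text{if }y\le t,\\(t-z)^+&\text{if }y>t.\end{cases}
\end{equation}
This is the overshoot of the level $t$ by a jump from $y$ to $z$. It satisfies
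\begin{equation}\label{kprop}
0\le k_t(y,z)\le(|z-y|-|y-t|)^+,\qquad\int_\R k_t(y,z)\rd t=\tfrac12(z-y)^2.
\end{equation}
The function $(t-U)^+$ has compact support. Under {\bf B}, the invariance of $m$ thus gives the following expression for the flux of $m$ across the level $t$:
\begin{equation}\label{Phi}
\Phi(t):=\int\E\,k_t\bigl(U(x),U(Ax+B)\bigr)\,m({\rm d}x)=\int_{\{U\le t\}}D\rd m.
\end{equation}

\begin{prop}\label{flux}
We have
\begin{equation}\label{bounded}
\sup_t\,m\{t\le U\le t+1\}<+\infty.
\end{equation}
Moreover $D\in\mathbb L^1(m)$ and $\lim_{t\to+\infty}\Phi(t)=m(D)>0$.
\end{prop}

\begin{proof}
Suppose first that $\min q>0$, and take $a,s_0$ from (\ref{ell}). Let $w_j$ be the measure of $\{(j-1)a<U\le ja\}$ and $d_j$ the supremum of $|D|$ on this set. By Lemma \ref{incr}, $\sum d_j<+\infty$. Choose $J$ with $Ja\ge s_0$ and $\sum_{j>J}d_j\le a^2/2$. For $n>J$, (\ref{ell}) and (\ref{Phi}) give
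\[a^2w_n\le\Phi(na)\le\Phi(Ja)+\frac{a^2}2\max_{J<j\le n}w_j.\]
Hence $w_*:=\sup_{j>J}w_j\le2\Phi(Ja)/a^2$, which proves (\ref{bounded}). It follows that $D\in\mathbb L^1(m)$ and $\Phi(t)\to m(D)\ge0$. If $m(D)=0$, then for $n>J$,
\[a^2w_n\le\Phi(na)=-\int_{\{U>na\}}D\rd m\le\frac{a^2}2w_*.\]
So $w_*=0$, which contradicts Lemma \ref{unb}.

In general, we apply this argument to a $p$-skeleton. We get (\ref{bounded}), hence $D\in\mathbb L^1(m)$. The drift of the skeleton is $\sum_{k<p}P^kD$, so its integral $p\,m(D)$ is positive.
\end{proof}

We can now define the constant of Theorems \ref{main} and \ref{inv}:
\begin{equation}\label{constant}
c=\frac2{\sigma^2}\int\E\bigl[U(Ax+B)-U(x)\bigr]\,m({\rm d}x)\ \in\ ]0,+\infty[.
\end{equation}

Next we bound the measure of a set by running the chain for $n$ steps. Let $R_k$ be the variable $R$ of Lemma \ref{incr} associated with $(A_k,B_k)$, and set
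\[\Sigma_n=R_1+\dots+R_n,\qquad K=2(1+\E R),\qquad r_n=\E(\Sigma_n-Kn/2)^+,\qquad\mathbb D=\{1,2,4,8,\dots\}.\]

\begin{lemma}\label{transfer}
We have $\sum_{n\in\mathbb D}r_n<+\infty$ and $n\PP(\Sigma_n>Kn)\le r_n$. If $I$ is an interval and $S\subset\{U\in I\}$ is a Borel set, then
\begin{equation}\label{tr}
m(S)\le Cr_n+C(|I|+n)\sup\bigl\{\PP(X_n^x\in S):{\rm dist}(U(x),I)\le Kn\bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Sigma'$ be the sum of the variables $R_k1_{[R_k\le n]}$, $k\le n$, minus its mean. Since $(\Sigma'-n)^+\le(\Sigma')^4/n^3$,
\[r_n\le n\E[R;R>n]+\E(\Sigma'-n)^+\le n\E[R;R>n]+Cn^{-2}\E[R^4;R\le n]+Cn^{-1}.\]
Each term is summable over $\mathbb D$, because $\E R^2<+\infty$. The second claim is Markov's inequality.

For (\ref{tr}), write $m(S)=\int\PP(X_n^x\in S)\,m({\rm d}x)$ and recall that $|U(X_n^x)-U(x)|\le\Sigma_n$. By (\ref{bounded}), the points with ${\rm dist}(U(x),I)>Kn$ contribute at most $C\sum_{i\ge0}\PP(\Sigma_n\ge Kn+i)\le Cr_n$. The other points have measure at most $C(|I|+n)$.
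\end{proof}

As a first application, all but a finite part of $m$ lies very close to the cone $\Lambda$.

\begin{lemma}\label{near}
There are $\alpha>0$ and a Borel set $\mathcal N\ni0$ with $m(\mathcal N)<+\infty$ such that $\dd(x,\Lambda)\le2e^{-\alpha U(x)}$ for all $x\notin\mathcal N$.
\end{lemma}

\begin{proof}
Let $L=3K+\beta+1$ and $S_n=\{x:Ln\le U(x)\le2Ln,\ \dd(x,\Lambda)>2e^{-\beta n}\}$. Suppose $U(x)\ge(L-K)n$ and $\Sigma_n\le Kn$. Then $|B_{n,1}|\le ne^{\Sigma_n-n}\le e^{Kn}$ and $|A_{n,1}x|\ge e^{(L-2K)n}$, so $\dd(X_n^x,A_{n,1}x)\le e^{-\beta n}$. Proposition \ref{proj}.1, with $y\in\Lambda$, now shows that
\[\PP(X_n^x\in S_n)\le\PP(\Sigma_n>Kn)+Ce^{-\beta n}\qquad\text{if }U(x)\ge(L-K)n.\]
By Lemma \ref{transfer}, $m(S_n)\le Cr_n+Cne^{-\beta n}$. We take $\mathcal N=\{U\le L\}\cup\bigcup_{n\in\mathbb D}S_n$ and $\alpha=\beta/(2L)$.
\end{proof}

\subsection{On the cluster points of the family $(m_t)$}

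By (\ref{bounded}), the family $(m_t)_{t\ge0}$ is vaguely relatively compact on $\C_*$. Let $\eta=\lim_im_{t_i}$, with $t_i\to+\infty$, be a cluster point. Then
\begin{equation}\label{etab}
\sup_{t\in\R}\eta\{t\le\ln|x|\le t+1\}<+\infty.
\end{equation}
Let $\psi_i$ be Borel functions on $\C$ with $|\psi_i|\le\eps_0(|U-t_i|)$. Suppose that $\psi_i(e^{t_i}\,\cdot)$ converges locally uniformly on $\C_*$ to a continuous function $\psi$. Then
\begin{equation}\label{pass}
m(\psi_i)\longrightarrow\eta(\psi).
\end{equation}
Indeed, by (\ref{bounded}) and (\ref{etab}), the regions $\{|U-t_i|>s\}$ and $\{|u|>s\}$ contribute uniformly little to these integrals when $s$ is large.

For $\phi\in C_c(\C_*)$, this applies to $\psi_i(x)=\E\phi(e^{-t_i}(Ax+B))$, since $|\psi_i(x)|\le C\PP(R+C\ge|U(x)-t_i|)$. As $m(\psi_i)=m_{t_i}(\phi)$, we get $\eta(\bar P\phi)=\eta(\phi)$. Thus $\eta$ is $\bar P$-invariant.

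\begin{prop}\label{CD}
The measure $\eta$ is invariant under $x\mapsto e^hx$ for every $h\in G$.
\end{prop}

\begin{proof}
We use a martingale argument of the kind found in \cite{GR}. Fix a Lipschitz function $\phi\ge0$ in $C_c(\C_*)$, with $\phi(0)=0$. Put
\[F(g)=\int\phi(gx)\,\eta({\rm d}x),\]
where $g$ ranges over $\mathcal S$ under {\bf N}, and over all nonzero matrices under {\bf I}. Neighborhoods are taken in this set. We have $\E F(gA)=F(g)$. Let $g_n=A_1\cdots A_n$; it has the same law as $A_{n,1}$.

\medskip\noindent
{\bf Step 1.} {\it For $\lambda>0$, the sequence $F(\lambda g_n)$ is bounded in $\mathbb L^2$. For every $\epsilon>0$, every $M_0$ in the domain of $F$ has a neighborhood $\mathcal V$ such that, for all $n$ and all $\lambda>0$,}
\begin{equation}\label{equi}
\PP\Bigl(\sup_{M\in\mathcal V}|F(\lambda g_nM)-F(\lambda g_nM_0)|>\epsilon\Bigr)\le\epsilon.
\end{equation}

By Proposition \ref{proj}.3, applied to a nonzero column of $M_0$, the sequence $\|g_n\|/\|g_nM_0\|$ is tight. So it suffices to bound $F(g)$, and to control $|F(g)-F(g')|$ when $\|g-g'\|\le\theta\|g\|$ with $\theta$ small.

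Under {\bf N}, let $\chi=\|g\|/v(g)$. Then $|gx-g'x|\le\theta\chi|gx|$ on $\C$. By (\ref{etab}),
\[F(g)\le C(1+\ln\chi),\qquad|F(g)-F(g')|\le C\theta\chi(1+\ln\chi)\quad\text{if }\theta\chi\le1/2.\]
Since $v(g)=\min_j|ge_j|$, the variables $\ln(\|g_n\|/v(g_n))$ are bounded in $\mathbb L^2$ by Proposition \ref{proj}.3. As $v(g_nM_0)\ge v(g_n)v(M_0)$, both claims follow.

Under {\bf I}, we show that, for each $b>0$,
\begin{equation}\label{hyper}
\lim_{s\to+\infty}\ \sup_{g\ne0}\ \eta\{x:|gx|\le b,\ \|g\|\,|x|\ge e^s\}=0.
\end{equation}
The dilates of $\eta$ are $\bar P$-invariant and satisfy (\ref{etab}) with the same bound, so we may assume $\|g\|=1$. Let $w$ be a row of $g$ with $|w|\ge1/d$, and put
\[S_n=\{x:\beta n\le\ln|x|\le2\beta n,\ |\langle w,x\rangle|\le b\}.\]
Let $y$ be an independent random vector whose line has law $\nu$. If $A_{n,1}x\in S_n$, then either $\dd(A_{n,1}x,A_{n,1}y)>e^{-\beta n}$ or $|\langle w,A_{n,1}y\rangle|\le Ce^{-\beta n}|A_{n,1}y|$. We use Proposition \ref{proj}.1 for the first event. For the second, we use Proposition \ref{proj}.2 for the transposed matrices, whose line $\R W$ has law $\nu$. This gives $\PP(A_{n,1}x\in S_n)\le\eps_1(n)$ for all $x$. The proof of (\ref{tr}) applies to $\eta$, $\ln|\cdot|$ and the linear walk, and yields $\eta(S_n)\le Cr_n+Cn\eps_1(n)$. This is summable over $\mathbb D$, so (\ref{hyper}) holds.

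Thus, up to a uniformly small error, $F(g)$ and $F(g')$ are integrals over an annulus $\{C^{-1}\le\|g\|\,|x|\le2e^s\}$. On this annulus, $|\phi(gx)-\phi(g'x)|\le C\theta e^s$. Hence $F$ is bounded, and $|F(g)-F(g')|\to0$ as $\theta\to0$, uniformly in $g$. Step 1 follows.

\medskip\noindent
{\bf Step 2.} {\it The martingale $F(\lambda g_n)$ converges to a variable $F_\lambda$ with mean $F(\lambda{\rm I})$. For every $M_0\in\Gamma$, we have $F(\lambda g_nM_0)\to F_\lambda$ in probability.}

The first claim follows from Step 1. Let $M_0$ be a product of $k$ elements of ${\rm supp}\,\bar\mu$, and take $\mathcal V$ as in (\ref{equi}). The event $[A_{n+1}\cdots A_{n+k}\in\mathcal V]$ is independent of $g_n$ and has probability $\bar\mu^{*k}(\mathcal V)>0$. Therefore
\[\PP\bigl(|F(\lambda g_nM_0)-F(\lambda g_n)|>2\epsilon\bigr)\le\epsilon+\frac{\PP(|F(\lambda g_{n+k})-F(\lambda g_n)|>\epsilon)}{\bar\mu^{*k}(\mathcal V)},\]
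and the last term tends to $0$.

\medskip\noindent
{\bf Step 3.} {\it Conclusion.}

Let $M\in\Gamma_+$ and $\rho=\rho(M)$. Take $\mathcal V$ as in (\ref{equi}) for $M_0=\Pi_M$. By (\ref{Pi}), we can fix $k$ such that $\rho^{-k}M^k$ and $\rho^{-k-1}M^{k+1}$ lie in $\mathcal V$. With probability at least $1-\epsilon$, both $F(\rho g_nM^k)$ and $F(g_nM^{k+1})$ are then within $\epsilon$ of $F(\rho^{k+1}g_n\Pi_M)$. Letting $n\to+\infty$ and then $\epsilon\to0$, we get $F_\rho=F_1$ a.s. Hence $F(\rho{\rm I})=F({\rm I})$, and $\eta$ is invariant under $x\mapsto\rho x$. The numbers $h$ for which $\eta$ is invariant under $x\mapsto e^hx$ form a closed group, which therefore contains $G$.
\end{proof}

\subsection{Proof of Theorem \ref{main} (b) and Theorem \ref{inv}}\label{secb}

Let $h>0$ generate $G$ if $G$ is discrete, and let $h=1$ otherwise. We consider the cluster points $\eta$ of $(m_{nh})_n$. By Proposition \ref{CD}, each of them is the periodic lift of a finite measure $\bar\eta$ on the compact space $\mathbb K=\C_*/e^{h\Z}$, and $\bar\eta$ is $\bar P$-invariant. We identify functions on $\mathbb K$ with periodic functions on $\C_*$.

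Fix such a function $f$ with $|f(x)-f(y)|\le C|x-y|/|x|$. These functions are dense in $C(\mathbb K)$. We shall prove that $\bar\eta(f)$ does not depend on the cluster point.

\medskip\noindent
{\bf Step 1.} {\it Reduction to a harmonic function.}

Let $|x-y|\le e^{-s}|x|$. By Proposition \ref{proj}.3, for all $n$,
\[|\bar P^nf(x)-\bar P^nf(y)|\le Ce^{-s/2}+C\PP\bigl(|A_{n,1}x|<e^{-s/2}\|A_{n,1}\|\,|x|\bigr)\le\eps_1(s).\]
By Ascoli's theorem, a subsequence of the Ces\`aro means of $(\bar P^nf)$ converges uniformly on $\mathbb K$. We fix one such limit $H$. It satisfies $\bar PH=H$, $\ \bar\eta(H)=\bar\eta(f)$ for every cluster point, and
\begin{equation}\label{modH}
|x-y|\le e^{-s}|x|\quad\Longrightarrow\quad|H(x)-H(y)|\le\eps_1(s).
\end{equation}
If $\pi$ is a finite $\bar P$-invariant measure on $\mathbb K$, then
\begin{equation}\label{const}
\int\E\bigl[(H(Ax)-H(x))^2\bigr]\,\pi({\rm d}x)=\pi\bigl(\bar P(H^2)-H^2\bigr)=0.
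\end{equation}
We use this twice. First, choose a line with law $\nu$, and then a point of $\mathbb K$ above it according to the Haar measure of the fiber. This defines an invariant $\pi$ with support $\Lambda/e^{h\Z}$. By continuity,
\begin{equation}\label{HL}
H(gy)=H(y)\qquad\text{for all }g\in{\rm supp}\,\bar\mu,\ y\in\Lambda.
\end{equation}
Second, (\ref{const}) with $\pi=\bar\eta$ shows that the positive measure $(H+\|H\|_\infty)\bar\eta$ is $\bar P$-invariant. Its image on the set of lines is thus a multiple of $\nu$, as is that of $\bar\eta$. Hence
\begin{equation}\label{Hq}
\bar\eta(Hq)=\sigma^2\,\bar\eta(H)=\sigma^2\,\bar\eta(f).
\end{equation}

\medskip\noindent
{\bf Step 2.} {\it Set $H(0)=0$. The weighted flux
\[\Phi_H(t)=\int H(x)\,\E\,k_t\bigl(U(x),U(Ax+B)\bigr)\,m({\rm d}x)\]
has a finite limit $\Phi_H(\infty)$ as $t\to+\infty$.}

Put $\partial H(x)=H(Ax+B)-H(x)$. By (\ref{modH}) and Lemma \ref{incr}.2,
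\begin{equation}\label{HB}
\E|H(Ax+B)-H(Ax)|\le\eps_1(U(x)).
\end{equation}
Since $\bar PH=H$, we get $|\E\,\partial H|\le\eps_1(U)$. By (\ref{bounded}), $(1+U)\,|\E\,\partial H|\in\mathbb L^1(m)$.

We claim that $\E[R\,|\partial H|]\in\mathbb L^1(m)$ too. This function is bounded, so it is integrable on the set $\mathcal N$ of Lemma \ref{near}. For $x\notin\mathcal N$, put $s=U(x)$ and choose $y\in\Lambda$ with $|x-y|\le2e^{-\alpha s}|x|$. On $[Y\le\alpha s/4]$ we have $|Ax-Ay|\le2e^{-\alpha s/2}|Ax|$. By (\ref{modH}) and (\ref{HL}),
\[\E|H(Ax)-H(x)|\le\E|H(Ax)-H(Ay)|+|H(y)-H(x)|\le\eps_1(s).\]
With (\ref{HB}), this gives $\E[R\,|\partial H(x)|]\le s\eps_1(s)+C\E[R;R>s]\le\eps_0(s)$, and the claim follows.

Now apply the invariance of $m$ to $H\cdot(t-U)^+$. Write $U_1=U(Ax+B)$, and use (\ref{k}) and $(t-U_1)^+=t-U_1\wedge t$. We obtain, for $t>0$,
\[\Phi_H(t)=\int_{\{U\le t\}}HD\rd m+\int\E\bigl[(U_1\wedge t)\,\partial H\bigr]\rd m-t\int\E\,\partial H\rd m.\]
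Since $|U_1\wedge t-U\wedge t|\le R$, the second integrand is dominated by $U|\E\,\partial H|+\E[R\,|\partial H|]$. So the first two terms converge. The left side is bounded, because $|\Phi_H|\le\|H\|_\infty\Phi$. The last integral must therefore vanish, and $\Phi_H(t)$ converges.

\medskip\noindent
{\bf Step 3.} {\it For every cluster point, $\bar\eta(f)=2h\,\Phi_H(\infty)/\sigma^2$.}

Let $m_{t_i}\to\eta$ with $t_i\in h\Z$. The function $\bar k=\int_0^hk_t\rd t$ is continuous, and Lipschitz in its second variable. We have
\[\int_0^h\Phi_H(t_i+t)\rd t=m(\psi_i),\qquad\psi_i(x)=H(x)\,\E\,\bar k\bigl(U(x)-t_i,\,U(x)-t_i+\Delta(x)\bigr).\]
By (\ref{kprop}), $|\psi_i|\le C\E(R+h-|U-t_i|)^+\le\eps_0(|U-t_i|)$. By Lemma \ref{incr}.3 and the periodicity of $H$, the functions $\psi_i(e^{t_i}y)$ converge locally uniformly to $H(y)\E\,\bar k(u(y),u(Ay))$. Moreover $\sum_{j\in\Z}\bar k(y+jh,z+jh)=(z-y)^2/2$ by (\ref{kprop}). So (\ref{pass}), the periodicity of $\eta$ and (\ref{Hq}) give
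\[h\,\Phi_H(\infty)=\int H(y)\,\E\,\bar k\bigl(u(y),u(Ay)\bigr)\,\eta({\rm d}y)=\frac12\,\bar\eta(Hq)=\frac{\sigma^2}2\,\bar\eta(f).\]

\medskip\noindent
{\bf Step 4.} {\it Conclusion.}

By Step 3, the sequence $(m_{nh})$ has a single cluster point $\eta$, so it converges. Taking $f=H=1$ gives $\bar\eta(\mathbb K)=ch$, with $c$ as in (\ref{constant}). The image of $\bar\eta$ on the set of lines is stationary, hence equal to $ch\,\nu$. This settles the arithmetic case.

If $G=\R$, the measure $\eta$ is invariant under all dilations. Thus $\eta=c\,\tilde\nu\otimes{\rm d}r/r$ for a stationary law $\tilde\nu$ on $\X$ which projects onto $\nu$; under {\bf N}, $\tilde\nu=\nu$. For $\phi\in C_c(\C_*)$, the functions $\phi(e^{-t}\,\cdot)$, $0\le t\le1$, form a compact family with a common compact support. Hence $m_{n+t}(\phi)\to\eta(\phi)$ uniformly in $t\in[0,1]$, which is (\ref{limit}).

Finally, take $b\ge0$ in $C_c(\R)$ with $\sum_{j\in\Z}b(\cdot-jh)=1$. Then $m_{jh}(b(\ln|\cdot|))\to ch$. By (\ref{bounded}), the sum of these terms over $1\le j\le n$ equals $m\{|x|\le e^{nh}\}+O(1)$. Thus $m\{|x|\le r\}\sim c\ln r$.\hfill$\Box$

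\subsection{Proof of Theorem \ref{main} (c)}

We assume {\bf N} and $\sup_{r\ge1}m\{r\le|x|\le2r\}<+\infty$, so that (\ref{bounded}) holds. We must prove {\bf B}.

Let $D_0(x)=\E U(Ax)-U(x)$; by Jensen's inequality, $D_0\ge0$. Consider the flux of the linear part,
\[\Psi(t)=\int\E\,k_t\bigl(U(x),U(Ax)\bigr)\,m({\rm d}x).\]
Since $|U(Ax)-U(x)|\le Y+C$, the integrand is at most $\eps_0(|U(x)-t|)$. So $\Psi$ is bounded. By (\ref{k}) and the invariance of $m$,
\[\Psi(t)=\int_{\{U\le t\}}D_0\rd m+\int\E\bigl[U(Ax+B)\wedge t-U(Ax)\wedge t\bigr]\,m({\rm d}x).\]
As $U(Ax+B)\ge U(Ax)$, the last term increases with $t$ to
\[\mathcal I=\int\E\bigl[U(Ax+B)-U(Ax)\bigr]\,m({\rm d}x).\]
Thus $\mathcal I\le\liminf_t\Psi(t)<+\infty$. We also have $\mathcal I>0$, because $u$ is strictly increasing, $\PP(B\ne0)>0$ and the support of $m$ is unbounded.

By (\ref{bounded}), there is $s$ such that $\Psi(t)\le C\,m\{|U-t|\le s\}+\mathcal I/2$ for all $t$. Hence $\liminf_tm\{|U-t|\le s\}>0$, and $m\{U\le t\}\ge c_1t-C$ for some $c_1>0$. Consequently, for $z\ge0$,
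\[\int(z-U)^+\rd m=\int_0^zm\{U\le t\}\rd t\ge\frac{c_1}4z^2-C.\]
Now $U(Ax+B)\ge\ell-C$ and $U(Ax)\le U(x)+Y+C$. Therefore
\[+\infty>\mathcal I\ge\E\int\bigl(\ell-Y-C-U(x)\bigr)^+m({\rm d}x)\ge\frac{c_1}4\,\E\bigl[((\ell-Y-C)^+)^2\bigr]-C.\]
Since $Y\in\mathbb L^2$, we conclude that $\ell\in\mathbb L^2$.\hfill$\Box$

\subsection{Appendix: Proposition \ref{proj} for invertible matrices}

We use the exponential contraction theorem of \cite{Pen}. {\it Let $(M_n)$ be i.i.d. in ${\rm GL}_d(\R)$, with a strongly irreducible and proximal law. There are a random line $\mathcal L$ and constants $C,\alpha,\beta>0$ such that $\PP(\dd(M_1\cdots M_nx,\mathcal L)\ge e^{-\alpha n})\le Ce^{-\beta n}$ for all $n$ and all $x\ne0$.} As $A_{n,1}$ and $A_1\cdots A_n$ have the same law, assertion 1 follows, with a smaller $\beta$.

Regularity estimates of the type of assertion 2 are also due to P\'eneau; we include a short proof of the form we need. Apply the theorem to $({}^t\!A_{n+k})_{k\ge1}$, and let $W_n\in\X$ span the limit line. Then $W:=W_0$ is proportional to ${}^t\!A_{n,1}W_n$, and the law of $\R W$ is stationary. By strong irreducibility this law charges no hyperplane \cite[Chapter III]{BL}. By compactness, there is $\epsilon>0$ such that $\PP(|\langle W,x\rangle|<3\epsilon)\le1/32$ for all $x\in\X$.

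Put $V={}^t\!A_{p,1}e_1/|{}^t\!A_{p,1}e_1|$. For $p$ large, all $w\ne0$ and all $x\in\X$,
\begin{equation}\label{blocks}
\PP\bigl(\dd({}^t\!A_{p,1}w,V)>\epsilon\bigr)\le\frac1{32},\qquad\PP\bigl(|\langle V,x\rangle|<2\epsilon\bigr)\le\frac1{16}.
\end{equation}
The first bound comes from the theorem, and the second follows by taking $w=W_p$.

For $j\ge0$, let $V_j$ be the copy of $V$ built from the block $A_{jp+1},\dots,A_{jp+p}$. Fix $x\in\X$ and set
\[x_j=A_{jp,1}x/|A_{jp,1}x|,\qquad T=\inf\{j\ge0:|\langle W_{jp},x_j\rangle|\ge\epsilon\}.\]
For each $j<T$, one of the events $E_j=[\dd(W_{jp},V_j)>\epsilon]$ and $E_j'=[|\langle V_j,x_j\rangle|<2\epsilon]$ occurs. The event $E_j$ depends on the blocks of index $\ge j$. By (\ref{blocks}), its probability given those of index $>j$ is at most $1/16$. The same holds for $E_j'$, with the order of the blocks reversed. So, for a finite set $J$ of indices, both $\bigcap_{j\in J}E_j$ and $\bigcap_{j\in J}E_j'$ have probability at most $16^{-|J|}$. This remains true conditionally on one matrix $A_k$ whose block is not in $J$. Summing over $J$, we get, for all $k$ and $n$,
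\[\PP(T\ge n\mid A_k)\le2\cdot2^n\,16^{-(n-1)/2}=8\cdot2^{-n}.\]
Hence $T<+\infty$ a.s., and
\[\PP(Y_1+\dots+Y_{Tp}>s)\le\sum_{n\ge1}8np\,2^{-n}\,\PP\Bigl(Y>\frac s{np}\Bigr)\le\eps_1(s).\]
Since $|\langle W,x\rangle|\ge(\epsilon/d)\exp(-2(Y_1+\dots+Y_{Tp}))$, assertion 2 follows.\hfill$\Box$

\end{document}
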